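\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\pol}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Unirationality of cubic hypersurfaces]
{A short proof of the unirationality of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Segre \cite{segre} discovered that one rational point is enough to make a
smooth cubic surface over $\q$ unirational. His method was carried, with some
restrictions, to higher dimensions and to finite fields in
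\cite[II.2, IV.8]{manin}, and to normal cubics in characteristic zero in
\cite[2.3.1]{ctssd}. The general results are the following two theorems of
Koll\'ar \cite{kollar}. This note gives a shorter proof of both, in which the
dominance of the parametrization is checked by a single substitution.

\begin{thm}\label{smooth.thm}
A smooth cubic hypersurface $X\subset\p^{n+1}$ of dimension $n\geq 2$ over an
arbitrary field $k$ is unirational over $k$ iff $X(k)\neq\emptyset$.
\end{thm}

\begin{thm}\label{perfect.thm}
For an irreducible cubic hypersurface $X\subset\p^{n+1}$ of dimension
$n\geq 2$ over a perfect field $k$, other than a cone, these conditions are
equivalent:
\begin{enumerate}
\item $X$ is unirational over $k$.
\item $X(k)\neq\emptyset$.
\item $X(k)$ contains a smooth point of $X$.
\end{enumerate}
\end{thm}

Here unirational means that there is a dominant map $\A^m\map X$ over $k$ for
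some $m$. One can then take $m=\dim X$; this general fact is recalled in
(\ref{parameters}).

\begin{say}[Relation to earlier proofs]{\ }

The geometry of the parametrization is due to Segre, Manin and Koll\'ar. The
generic line through a $k$-point meets $X$ again in conjugate points $p,q$.
Conjugate tangent lines at $p$ and $q$ give two more points of $X$, and the
line joining these meets $X$ in a third point. The difficulty is to prove that
these third points are dense in $X$.

In \cite{kollar} this is done for a fixed pair $p,q$. The tangent hyperplane
sections $C_p,C_q$ are shown to be irreducible with a double point, using
Bertini's theorem and the lines on normal cubic surfaces. Then
$C_p\times C_q\map X$ is shown to be dominant by computing the dimension of a
fiber. The later account \cite[Sec.~3]{lectures} takes the same route and
refers to \cite{kollar} for these two steps.

The new observation is that {\it one of the third points is $p$ itself}. Since
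$p$ is the generic point of $X$, this already proves dominance over $k$. So we
need to study neither the structure of $C_p$ nor the fibers of
$C_p\times C_q\map X$. We also index the tangent lines at both points by one
linear space, the intersection of the two tangent hyperplanes, which turns the
parametrization into a one-line polynomial formula. The only geometric input
is a bound for the lines through $p$. It is also used in \cite{kollar}; we get
it from the Jacobian criterion in (\ref{lines.lem}). The reductions in
(\ref{smooth.pf}) and (\ref{perfect.pf}) are essentially Koll\'ar's.
\end{say}

\begin{say}[Unirational implies $X(k)\neq\emptyset$]\label{easy}{\ }

This is a case of Nishimura's lemma \cite{nishimura}. Let
$F(x_0,\dots,x_{n+1})$ be the equation of $X$. A map $\A^m\map X$ is given by
a nonzero polynomial vector $f=\sum_I a_It^I$, with $a_I\in k^{n+2}$, such
that $F(f)=0$. If $I$ is the lexicographically largest index with $a_I\neq0$,
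then the coefficient of $t^{3I}$ in $F(f)$ is $F(a_I)$. Hence $a_I$ gives a
$k$-point of $X$.\qed
\end{say}

For the converse, suppose that $X$ has a smooth $k$-point. In suitable
coordinates the point is $e=(1,0,\dots,0)$ and
$$
F=x_0^2x_{n+1}+x_0B(x_1,\dots,x_{n+1})+C(x_1,\dots,x_{n+1}),
\eqno{(*)}
$$
where $B,C$ are forms of degrees 2 and 3. Both theorems come from the next
statement, proved in (\ref{formulas})--(\ref{dominance}). We write $\sing X$
for the singular locus of $X_{\bar k}$.

\begin{prop}\label{main.prop}
Let $k$ be any field and $X$ a cubic of dimension $n\geq 2$ with equation
$(*)$. Assume that
\begin{enumerate}
\item $X_{\bar k}$ is integral and not a cone, and $\dim\sing X\leq n-2$;
\item $\chr k\neq 2$ or $B\neq 0$.
\end{enumerate}
Then $X$ is unirational over $k$.
\end{prop}

\begin{say}[Secants and tangents]\label{formulas}{\ }

For vectors $a,b$ put $\pol{a}{b}:=\sum_i b_i\,\partial_iF(a)$. This is
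quadratic in $a$ and linear in $b$, and in every characteristic
\begin{equation}\label{taylor}
F(sa+tb)=s^3F(a)+s^2t\pol{a}{b}+st^2\pol{b}{a}+t^3F(b).
\end{equation}
The residual points of a secant and of a tangent line are given by
$$
a\circ b:=\pol{b}{a}\,a-\pol{a}{b}\,b
\qtq{and}
\tau_a(b):=F(b)\,a-\pol{b}{a}\,b.
$$
Indeed, (\ref{taylor}) shows that $F(a\circ b)=0$ if $F(a)=F(b)=0$, and that
$F(\tau_a(b))=0$ if $F(a)=\pol{a}{b}=0$. Note that $b\circ a=-(a\circ b)$ and
$(\lambda a)\circ(\mu b)=\lambda^2\mu^2(a\circ b)$.
\end{say}

\begin{say}[The parametrization]\label{construction}{\ }

Let $K=k(\xi)$, where $\xi=(\xi_1,\dots,\xi_n)$ are indeterminates. By $(*)$
the function field of $X$ is the quadratic extension $K(\theta)$, where
$$
\theta^2+B(\xi,1)\,\theta+C(\xi,1)=0.
$$
It is separable by (\ref{main.prop}.2). Let $\bar\theta$ be the other root, and
set
$$
p:=(\theta,\xi,1),\qquad q:=(\bar\theta,\xi,1),\qquad
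\delta:=\theta-\bar\theta\neq 0.
$$
Thus $p$ is the generic point of $X$: a form over $k$ that vanishes at $p$
vanishes on $X$. We have $\pol{p}{p}=3F(p)=0$ and
$\pol{p}{e}=2\theta+B(\xi,1)=\delta$. Since $q=p-\delta e$, this gives
$\pol{p}{q}=-\delta^2$. By conjugation, $\pol{q}{q}=0$ and
$\pol{q}{p}=-\delta^2$. Therefore the vector space
$$
M:=\bigl\{w\in\bar K^{n+2}:\ \pol{p}{w}=\pol{q}{w}=0\bigr\}
$$
has dimension $n$ and contains neither $p$ nor $q$. Its equations have the
form $\alpha+\theta\beta=\alpha+\bar\theta\beta=0$, with $\alpha,\beta$ linear
forms over $K$. So $M=(\alpha=\beta=0)$ has a basis
$m_1,\dots,m_n\in K^{n+2}$.

Put $u=\sum u_im_i$ and $v=\sum v_im_i$, with new indeterminates $u_i,v_i$, and
define
\begin{equation}\label{psi}
\Psi:=\delta^{-1}\bigl(\tau_p(u+\theta v)\circ\tau_q(u+\bar\theta v)\bigr).
\end{equation}
Then $F(\Psi)=0$ by (\ref{formulas}). Conjugation changes the sign of $\delta$
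and exchanges the two arguments of $\circ$, so it fixes $\Psi$. Hence the
entries of $\Psi$ lie in $K[u_1,\dots,u_n,v_1,\dots,v_n]$. In particular, they
are rational functions over $k$ of the $3n$ indeterminates $\xi_i,u_i,v_i$.
\end{say}

\begin{say}[Proof of dominance]\label{dominance}{\ }

In $\p(M)\cong\p^{n-1}_{\bar K}$ consider the closed sets
$$
Y:=\bigl(F(w)=0\bigr),\qquad Q_p:=\bigl(\pol{w}{p}=0\bigr),\qquad
Q_q:=\bigl(\pol{w}{q}=0\bigr).
$$
As $n\geq 2$, each is nonempty of dimension at least $n-2$. By (\ref{taylor}),
a point of $Y\cap Q_p$ spans with $p$ a line contained in $X$, and different
points give different lines since $p\notin M$. The lines in $X$ through the
generic point form a family of dimension at most $n-3$, by (\ref{lines.lem}).
So $Y\cap Q_p$ and its conjugate $Y\cap Q_q$ have dimension at most $n-3$.
(For $n=2$ this means that they are empty.) We can therefore choose vectors
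$a,b\in M$ with
$$
[a]\in Q_p\setminus Y\qtq{and}[b]\in Y\setminus(Q_p\cup Q_q).
$$
Directly from the definitions,
$$
\tau_p(a)=F(a)\,p,\qquad \tau_q(b)=-\pol{b}{q}\,b,\qquad
p\circ b=\pol{b}{p}\,p,
$$
and the three scalars are nonzero. Geometrically, the line $pa$ is an
inflectional tangent at $p$, while the lines $qb$ and $pb$ cut out $2q+b$ and
$2p+b$ on $X$.

Since $\theta\neq\bar\theta$, we can give the $u_i,v_i$ values in $\bar K$ such
that $u+\theta v=a$ and $u+\bar\theta v=b$. At these values (\ref{psi}) becomes
$$
\Psi=\delta^{-1}F(a)^2\,\pol{b}{q}^2\,\pol{b}{p}\cdot p,
$$
a nonzero multiple of $p$. Thus the polynomial vector $\Psi$ is not zero, and
it defines a map $\A^{3n}\map X$ over $k$. If $G$ is a form over $k$ with
$G(\Psi)=0$, then the same substitution gives $G(p)=0$, so $G$ vanishes on $X$.
Hence the map is dominant, which proves (\ref{main.prop}).\qed
\end{say}

\begin{say}[Proof of (\ref{smooth.thm})]\label{smooth.pf}{\ }

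One direction is (\ref{easy}). For the other, write the equation in the form
$(*)$. A smooth cubic satisfies (\ref{main.prop}.1). If (\ref{main.prop}.2)
fails, then $\chr k=2$ and $\partial_0F=0$. The other $n+1$ partial derivatives
have a common zero in $\p^{n+1}(\bar k)$, and $F=3F=\sum x_i\partial_iF$
vanishes there too. This contradicts smoothness, so (\ref{main.prop})
applies.\qed
\end{say}

\begin{say}[Proof of (\ref{perfect.thm})]\label{perfect.pf}{\ }

In view of (\ref{easy}), it is enough to show that (\ref{perfect.thm}.2)
implies the other two conditions.

As $k$ is perfect, every Galois invariant subspace of $\bar k^{n+2}$ is
spanned by vectors in $k^{n+2}$. Applied to the space of vertices
$\{a: F(x+ta)\equiv F(x)\}$, this shows that $X_{\bar k}$ is not a cone. It is
also integral. Otherwise $F$ would be, up to a scalar, a product of three
conjugate linear forms in $n+2\geq 4$ variables, and this defines a cone.

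Suppose first that $X$ has a singular k-point. Then we can write $F=x_0B+C$,
where $B,C$ do not involve $x_0$ and $B\neq 0$. Solving for $x_0$ shows that
$X$ is rational. The quadratic form $B$ is nonzero at some $a\in k^{n+1}$,
namely at a basis vector or at a sum of two of them. Then $(-C(a)/B(a),a)$ is
a $k$-point of $X$, and it is smooth since $\partial_0F=B$.

Suppose now that all $k$-points of $X$ are smooth. We claim that
$\dim\sing X\leq n-2$. If not, let $S$ be a component of $\sing X$ of dimension
$n-1$, and take any $s\in\sing X$. A line through two singular points of a
cubic lies on it, so the cone over $S$ with vertex $s$ lies in $X_{\bar k}$.
This cone is irreducible, contains $S$ and differs from $X_{\bar k}$, so it
equals $S$. It follows that $S=\sing X$ and that $S$ contains the line through
any two of its points. Being linear and Galois invariant, $S$ has a $k$-point,
a contradiction.

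Thus (\ref{main.prop}) applies, unless $\chr k=2$ and $B=0$ in $(*)$. In that
case, since $k$ is perfect,
$$
k(X)=k\bigl(\xi,\sqrt{C(\xi,1)}\bigr)\subset
k\bigl(\sqrt{\xi_1},\dots,\sqrt{\xi_n}\bigr),
$$
and the last field is purely transcendental over $k$.\qed
\end{say}

It remains to count lines. The computation for lines in the smooth locus is
the standard one; compare \cite{ak}.

\begin{lem}\label{lines.lem}
Let $X\subset\p^{n+1}$ be a cubic of dimension $n\geq 2$ satisfying
{\rm(\ref{main.prop}.1)}. Then the lines in $X$ through its generic point form
a family of dimension at most $n-3$.
\end{lem}

Proof. We may take $k=\bar k$. It suffices to show that the variety of all
lines in $X$ has dimension at most $2n-4$. The variety of pointed lines then
has dimension at most $2n-3$, and its generic fiber over $X$ has dimension at
most $n-3$.

The lines through any given point depend on at most $n-2$ parameters, since
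otherwise they would fill $X$ and $X$ would be a cone. So the lines that meet
$\sing X$ depend on at most $2n-4$ parameters.

Independent vectors $a,b$ span a line in $X$ iff the four coefficients of the
binary cubic $F(sa+tb)$ vanish. The differential of these four equations is
$$
(a',b')\mapsto\sum_i(sa'_i+tb'_i)\,\partial_iF(sa+tb).
$$
For a line in $X\setminus\sing X$, the binary quadratic forms
$\partial_iF(sa+tb)$ have no common zero, so their span contains two coprime
forms $g,h$. Then $sg,tg,sh,th$ are linearly independent, and the differential
has rank 4. Such pairs $(a,b)$ thus depend on $2(n+2)-4=2n$ parameters. Each
line has a 4-dimensional family of bases, which leaves $2n-4$.\qed

\begin{say}[The number of parameters]\label{parameters}{\ }

For any variety $X$ of dimension $n\geq 1$ over any field, a dominant map
$\A^m\map X$ can be replaced by one with $m=n$; see \cite{ohm} or
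\cite{kollar}. For readers who define unirationality this way, we recall a
known argument.

Let $m>n$. Complete a transcendence basis $f_1,\dots,f_n$ of
$k(X)\subset k(t_1,\dots,t_m)$ by some of the $t_j$. After renumbering, this
gives a transcendence basis $f_1,\dots,f_{m-1},t_m$ of the larger field. For
each $j<m$ choose a nontrivial polynomial relation $R_j(f,t_m,t_j)=0$ over $k$.
We restrict to $H:=(t_m=t_1^N)\cong\A^{m-1}$. For $N\gg 0$ the map to $X$ is
defined at the generic point of $H$, and any finitely many given nonzero
rational functions stay defined and nonzero on $H$. Moreover, the distinct
monomials in $t_m,t_1$ occurring in $R_1$ become distinct powers of $t_1$. So
on $H$ the relation $R_1$ makes $t_1$, and hence $t_m$, algebraic over
$k(f|_H)$, and then $R_j$ does the same for $t_j$. Thus the $m-1$ functions
$f_i|_H$ are algebraically independent, and $H\map X$ is dominant. Repeat until
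$m=n$.
\end{say}

\begin{thebibliography}{CTSSD87}

\bibitem[AK77]{ak}
A.~B. Altman and S.~L. Kleiman, \emph{Foundations of the theory of Fano
schemes}, Compositio Math. \textbf{34} (1977), 3--47.

\bibitem[CTSSD87]{ctssd}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine
Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[Kol02]{kollar}
J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math.
Jussieu \textbf{1} (2002), 467--476; arXiv:math/0005146.

\bibitem[Kol08]{lectures}
J. Koll\'ar, \emph{Looking for rational curves on cubic hypersurfaces} (notes
by U.~Derenthal), Higher-dimensional geometry over finite fields, IOS Press,
2008, 92--122; arXiv:0710.5516.

\bibitem[Man86]{manin}
Yu.~I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland, Amsterdam, 1986.

\bibitem[Nis55]{nishimura}
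H. Nishimura, \emph{Some remarks on rational points}, Mem. Coll. Sci. Univ.
Kyoto Ser. A Math. \textbf{29} (1955), 189--192.

\bibitem[Ohm84]{ohm}
J. Ohm, \emph{On subfields of rational function fields}, Arch. Math. (Basel)
\textbf{42} (1984), 136--138.

\bibitem[Seg43]{segre}
B. Segre, \emph{A note on arithmetical properties of cubic surfaces}, J. London
Math. Soc. \textbf{18} (1943), 24--31.

\end{thebibliography}

\end{document}
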